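\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of stress field regularity]{A short proof of interior stress field regularity for anisotropic quasilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Antonini, Ciraolo and Farina on the local $H^1$ regularity of the stress field $a(\nabla u)$ for anisotropic $p$-Laplace equations $-\dv(a(\nabla u))=f$, including its quantitative estimates. One argument covers all $p>1$, all $n\ge2$ and all $f\in L^2_{loc}$. It uses no boundedness, Lipschitz or H\"older estimate for any elliptic equation, and no iteration lemma.
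\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of solutions to
\begin{equation}\label{eq}
-\dv\left(a(\nabla u)\right)=f\quad\text{in }\Omega,\qquad a(\xi):=\frac1p\nabla_\xi H^p(\xi).
\end{equation}
Here $\Omega\subseteq\R^n$ is open, $n\ge2$, $1<p<\infty$, and $H\in C^2(\R^n\setminus\{0\})$ is a norm whose unit ball is uniformly convex, in the sense that
\begin{equation}\label{uc}
\text{the principal curvatures of $\{H=1\}$ have a positive lower bound.}
\end{equation}
By a solution we mean a function $u\in W^{1,p}_{loc}(\Omega)$ satisfying \eqref{eq} in the sense of distributions. Our purpose is to give an elementary proof of the following theorem of Antonini, Ciraolo and Farina on the stress field $a(\nabla u)$.

\begin{theorem}\label{main}
Assume \eqref{uc}, and let $u$ solve \eqref{eq} with $f\in L^2_{loc}(\Omega)$. Then
\[
a(\nabla u)\in H^1_{loc}(\Omega),
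\]
and, for every ball $B_{2R}\subset\subset\Omega$,
\begin{align}
\norm{\nabla a(\nabla u)}_{L^2(B_R)}&\le C\Bigl[R^{-\frac n2-1}\norm{a(\nabla u)}_{L^1(B_{2R}\setminus B_R)}+\norm{f}_{L^2(B_{2R})}\Bigr],\label{est1}\\
\norm{a(\nabla u)}_{L^2(B_R)}&\le C\Bigl[R^{-\frac n2}\norm{a(\nabla u)}_{L^1(B_{2R}\setminus B_R)}+R\norm{f}_{L^2(B_{2R})}\Bigr],\label{est2}\\
\norm{a(\nabla u)}_{L^1(B_{2R}\setminus B_R)}&\le C\norm{\nabla u}_{L^{p-1}(B_{2R}\setminus B_R)}^{p-1},\label{est3}
\end{align}
where $C=C(n,p,H)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{ACF}. There, \eqref{est1} has $B_{R/2}$ on the left, and for $p<\frac{2n}{n+2}$ the source is required to lie in $L^{(p^*)'}_{loc}$, where $(p^*)'>2$.
\end{remark}

We first recall the earlier proofs. For the $p$-Laplacian, Lou \cite{Lou} showed that $|\nabla u|^{p-1}\in H^1_{loc}$ under stronger assumptions on $f$. Cianchi and Maz'ya \cite{CM18} obtained the $L^2$ theory for rotationally invariant operators. Anisotropic operators were treated in \cite{ACF}, independently and in a larger class by Guarnotta and Mosconi \cite{GM}, and later up to the boundary in \cite{ACCFM}.

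The formal reason for the theorem is known, and we use it too. If $u$ is regular enough, the field $V=a(\nabla u)$ satisfies
\begin{equation}\label{cone}
|\nabla V|^2\le K\tr\bigl[(\nabla V)^2\bigr]\quad\text{a.e.}
\end{equation}
for a structural constant $K$, and $\tr[(\nabla V)^2]$ differs from $(\dv V)^2=f^2$ by a divergence. This underlies both \cite{ACF} and \cite{GM}; the formulation \eqref{cone} is that of Marino and Mosconi \cite{MM}.

Most of the work lies in justifying this computation. In \cite{ACF} the approximating problems still have $p$-growth, and their regularity is drawn from the theorems of Serrin \cite{Ser} and Tolksdorf \cite{Tol}. Their convergence is proved first weakly and then strongly, with cases according to the size of $p$. The $L^1$ norm in \eqref{est1} is then reached through an iteration lemma, separately for $n=2$ and $n\ge3$. In \cite{GM} the integrand is mollified, a quadratic term is added, and the resulting problems are controlled by an a priori Lipschitz estimate. In \cite{CM18,ACCFM} there are several successive levels of approximation.

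We approximate instead by a linear deformation of the \emph{graph} of $a$, namely
\begin{equation}\label{aeps}
a_\e\bigl(\xi+\e\,a(\xi)\bigr):=a(\xi)+\e\,\xi,\qquad 0<\e<1.
\end{equation}
The map $a_\e$ is globally Lipschitz and strongly monotone, so difference quotients give all the regularity we need. Its ellipticity ratio is no larger than that of $a$, so \eqref{cone} holds uniformly in $\e$. Finally, in the variable $\xi$ the approximating equation involves only the original map $a$. For this reason a single test function gives strong convergence of the stress fields, although the growth has changed from $p$ to $2$. This step, Proposition \ref{approx}, is what removes the regularity theory from the proof.

The formula \eqref{aeps} is not new. The map $a_\e$ is the gradient of Goebel's self-dual smoothing \cite{Goe} of $H^p/p$, and Bul\'i\v cek, M\'alek and Maringov\'a \cite{BMM} use such deformations of monotone graphs to prove existence theorems. Cianchi and Maz'ya \cite{CM14} apply the function $m$ of Lemma \ref{graph} to the scalar coefficient of an isotropic operator, whereas here it acts on the Jacobian matrix. That Moreau--Yosida regularization preserves a bound on the ellipticity ratio is observed, though not used, in \cite[Proposition 2.3]{GM}, and approximation by strongly elliptic integrands with bounded ratio appears in \cite{MM}, where $f=0$. Our contribution is the proof of Theorem \ref{main} by way of \eqref{aeps}.

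We also record how the statements of \cite{ACF} on the critical set and on the Hessian follow from Theorem \ref{main}.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, let $Z=\{\nabla u=0\}$. Then $f=0$ a.e. in $Z$. If in addition $u\in C^1(\Omega)$, then $u\in H^2_{loc}(\Omega\setminus Z)$, with
\[
|\nabla u|^{p-2}|D^2u|\le C(n,p,H)\,|\nabla a(\nabla u)|\quad\text{a.e. in }\Omega\setminus Z,
\]
and $u\in H^2_{loc}(\Omega)$ when $p\le2$.
\end{corollary}

The additional assumption holds when $f\in L^r_{loc}$ with $r>n$, by the $C^{1,\beta}$ theory (see \cite[Theorem 1.4]{ACF}). We do not reprove that theory, and it plays no role in Theorem \ref{main}.

Section \ref{s2} contains the two properties of $a$ that we need. In Section \ref{s3} we approximate the stress field by fields satisfying \eqref{cone}, in Section \ref{s4} we estimate such fields, and in Section \ref{s5} we conclude.

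\section{Notation and the anisotropic setting}\label{s2}

For a vector field $V$ we write $(\nabla V)_{ik}=\partial_kV^i$. Matrices carry the Frobenius norm, and $p'=p/(p-1)$. We call a matrix \emph{$K$-elliptic} if it is symmetric and positive definite, and its largest eigenvalue is at most $K$ times its smallest. About Sobolev functions we use only textbook facts \cite[Chapter 7]{GT}: the Sobolev and Poincar\'e inequalities, the characterization of $H^1$ by difference quotients, absolute continuity on almost every line, and the vanishing of the gradient a.e. on a level set.

The map $a$ is continuous on $\R^n$, of class $C^1$ away from the origin, and positively homogeneous of degree $p-1$. In particular,
\begin{equation}\label{growth}
a(\xi)\cdot\xi=H^p(\xi),\qquad |a(\xi)|\le C|\xi|^{p-1}.
\end{equation}

\begin{lemma}\label{structure}
There is $K=K(n,p,H)$ such that $\nabla_\xi a(\xi)$ is $K$-elliptic for all $\xi\neq0$. Moreover, $a$ is strictly monotone, and for each $\delta>0$ there is $C_\delta>0$ such that, for all $\xi,\zeta\in\R^n$,
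\begin{equation}\label{mono}
|\xi-\zeta|^p+|a(\xi)-a(\zeta)|^{p'}\le\delta|\zeta|^p+C_\delta\,\bigl(a(\xi)-a(\zeta)\bigr)\cdot(\xi-\zeta).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\nabla_\xi a(\xi)$ is a Hessian, hence symmetric. For $H(\xi)=1$ and $z\ne0$,
\[
\nabla_\xi a(\xi)z\cdot z=\nabla^2_\xi H(\xi)z\cdot z+(p-1)\bigl(\nabla_\xi H(\xi)\cdot z\bigr)^2 .
\]
Both terms are nonnegative. If the second vanishes, then $z$ is tangent to $\{H=1\}$, and the first is $|\nabla_\xi H(\xi)|$ times the second fundamental form evaluated at $z$, which is positive by \eqref{uc}. Compactness and homogeneity now give $K$. Strict monotonicity follows: for $\xi\ne\zeta$, the continuous function $t\mapsto a(\zeta+t(\xi-\zeta))\cdot(\xi-\zeta)$ has positive derivative except for at most one $t$.

All terms in \eqref{mono} are continuous and $p$-homogeneous in $(\xi,\zeta)$, so we may restrict to the unit sphere of $\R^{2n}$. The part of this sphere where the left-hand side is at least $\delta|\zeta|^p$ is compact and does not meet $\{\xi=\zeta\}$. On it $(a(\xi)-a(\zeta))\cdot(\xi-\zeta)$ has a positive minimum, and \eqref{mono} follows.
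\end{proof}

\section{The approximating problems}\label{s3}

In this section $K$ is the constant of Lemma \ref{structure}. We begin with the properties of $a_\e$.

\begin{lemma}\label{graph}
Formula \eqref{aeps} defines a map $a_\e\in C^0(\R^n)\cap C^1(\R^n\setminus\{0\})$ with $a_\e(0)=0$, whose Jacobian matrix is $K$-elliptic away from the origin. For all $y,z\in\R^n$,
\begin{equation}\label{bilip}
\bigl(a_\e(y)-a_\e(z)\bigr)\cdot(y-z)\ge\e|y-z|^2,\qquad |a_\e(y)-a_\e(z)|\le\e^{-1}|y-z|.
\end{equation}
\end{lemma}

\begin{proof}
Let $T_\e(\xi)=\xi+\e a(\xi)$. This map is onto, since a minimum point of $\frac12|\xi-z|^2+\frac\e pH^p(\xi)$ solves $T_\e(\xi)=z$. By monotonicity, $|T_\e(\xi)-T_\e(\zeta)|\ge|\xi-\zeta|$. Hence $T_\e$ is a homeomorphism of $\R^n$ fixing $0$, and $a_\e$ is well defined and continuous. For $\xi\ne0$ and $A=\nabla_\xi a(\xi)$, the inverse function theorem shows that $a_\e$ is $C^1$ near $T_\e(\xi)$, with Jacobian matrix
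\[
(A+\e I)(I+\e A)^{-1}=m(A),\qquad m(t):=\frac{t+\e}{1+\e t}.
\]
On $(0,\infty)$ the function $m$ increases from $\e$ to $\e^{-1}$, and $m(Kt)\le Km(t)$. So $m(A)$ is $K$-elliptic, with eigenvalues in $[\e,\e^{-1}]$. Integrating along segments gives \eqref{bilip}.
\end{proof}

Because of \eqref{bilip}, the equation for $a_\e$ can be handled by two classical Hilbert space arguments, Zarantonello's contraction and Nirenberg's difference quotients. We include both.

\begin{lemma}\label{solve}
Let $B$ be a ball, $w\in H^1(B)$ and $G\in H^1(B;\R^n)$. There is $v\in w+H^1_0(B)$ such that $V:=a_\e(\nabla v)$ satisfies
\begin{equation}\label{weak}
\int_B(V-G)\cdot\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in H^1_0(B).
\end{equation}
Moreover, $V$ belongs to $H^1_{loc}(B;\R^n)$ and satisfies \eqref{cone}.
\end{lemma}

\begin{proof}
Give $H^1_0(B)$ the scalar product $\langle\psi,\varphi\rangle=\int_B\nabla\psi\cdot\nabla\varphi\,dx$, and define $L\psi\in H^1_0(B)$ by $\langle L\psi,\varphi\rangle=\int_B(a_\e(\nabla w+\nabla\psi)-G)\cdot\nabla\varphi\,dx$. By \eqref{bilip}, the map $\psi\mapsto\psi-\e^3L\psi$ is a contraction with constant $\sqrt{1-\e^4}$. If $\psi$ is its fixed point, then $v=w+\psi$ gives \eqref{weak}.

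Let $\Delta_h$ be a difference quotient in a coordinate direction, and let $\eta\in C_c^\infty(B)$. For small $h$, the choice $\varphi=\Delta_{-h}(\eta^2\Delta_hv)$ in \eqref{weak} gives
\[
\int_B(\Delta_hV-\Delta_hG)\cdot\bigl(\eta^2\Delta_h\nabla v+2\eta\,\Delta_hv\,\nabla\eta\bigr)\,dx=0 .
\]
By \eqref{bilip} and Young's inequality,
\[
\int_B\eta^2|\Delta_h\nabla v|^2dx\le C(\e)\int_B\bigl(\eta^2|\Delta_hG|^2+|\nabla\eta|^2|\Delta_hv|^2\bigr)dx,
\]
and the right-hand side stays bounded as $h\to0$. Hence $\nabla v\in H^1_{loc}$, and $V\in H^1_{loc}$ because $a_\e$ is Lipschitz.

On $\{\nabla v=0\}$ we have $V=0$, so $\nabla V=0$ a.e. there. At almost every other point the chain rule, applied on lines, gives $\nabla V=AS$, where $A$ is $K$-elliptic and $S=D^2v$ is symmetric. In an orthonormal basis in which $A=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$,
\[
|AS|^2=\sum_{i,k}\lambda_i^2S_{ik}^2\le K\sum_{i,k}\lambda_i\lambda_kS_{ik}^2=K\tr\bigl[(AS)^2\bigr].\qedhere
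\]
\end{proof}

We come to the main step.

\begin{proposition}\label{approx}
Let $u$ and $f$ be as in Theorem \ref{main}, and let $B\subset\subset\Omega$ be a ball. There are fields $V_j\in H^1_{loc}(B;\R^n)$ satisfying \eqref{cone} such that
\[
V_j\to a(\nabla u)\quad\text{in }L^1(B),\qquad -\dv V_j\to f\quad\text{in }L^2(B).
\]
\end{proposition}

\begin{proof}
Let $u_j$, $G_j$ and $f_j$ be the convolutions of $u$, $a(\nabla u)$ and $f$ with the same sequence of mollifiers. They are smooth on $\overline B$, they satisfy $-\dv G_j=f_j$, and
\begin{equation}\label{moll}
\nabla u_j\to\nabla u\ \text{ in }L^p(B),\quad G_j\to a(\nabla u)\ \text{ in }L^{p'}(B),\quad f_j\to f\ \text{ in }L^2(B).
\end{equation}
Choose $\e_j\in(0,1)$ so small that
\[
r_j:=\e_j\int_B\bigl(|\nabla u_j|^2+|G_j|^2\bigr)dx\to0 .
\]
Let $v_j$ and $V_j$ be given by Lemma \ref{solve} with $\e=\e_j$, $w=u_j$ and $G=G_j$. Then $-\dv V_j=f_j$, so only the convergence of $V_j$ remains to be shown.

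Set $\xi_j=T_{\e_j}^{-1}(\nabla v_j)$, so that
\[
\nabla v_j=\xi_j+\e_ja(\xi_j),\qquad V_j=a(\xi_j)+\e_j\xi_j .
\]
Since $|\xi_j|\le|\nabla v_j|$, the first identity shows that both $\xi_j$ and $a(\xi_j)$ lie in $L^2(B)$. Their product $H^p(\xi_j)$ is therefore integrable. By \eqref{growth}, $\xi_j\in L^p(B)$ and $a(\xi_j)\in L^{p'}(B)$, and so
\[
d_j:=\int_B\bigl(|\xi_j-\nabla u|^p+|a(\xi_j)-a(\nabla u)|^{p'}\bigr)dx<\infty .
\]

Take $\varphi=v_j-u_j$ in \eqref{weak}. The integrand $(V_j-G_j)\cdot(\nabla v_j-\nabla u_j)$ equals
\begin{multline*}
\bigl(a(\xi_j)-G_j\bigr)\cdot(\xi_j-\nabla u_j)+\e_j\,\xi_j\cdot(\xi_j-\nabla u_j)\\
+\e_j\,a(\xi_j)\cdot\bigl(a(\xi_j)-G_j\bigr)+\e_j^2H^p(\xi_j).
\end{multline*}
Applying $y\cdot(y-z)\ge\frac12(|y|^2-|z|^2)$ to the two middle terms and discarding nonnegative quantities, we find
\[
\int_B\bigl(a(\xi_j)-G_j\bigr)\cdot(\xi_j-\nabla u_j)\,dx+\frac{\e_j}2\int_B|\xi_j|^2dx\le\frac{r_j}2 .
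\]
The norms $\norm{\xi_j-\nabla u}_{L^p(B)}$ and $\norm{a(\xi_j)-a(\nabla u)}_{L^{p'}(B)}$ are at most $1+d_j$. By H\"older's inequality and \eqref{moll}, replacing $G_j$ and $\nabla u_j$ by their limits thus changes the first integral by at most $o(1)(1+d_j)$ as $j\to\infty$. Hence
\begin{equation}\label{energy}
\int_B\bigl(a(\xi_j)-a(\nabla u)\bigr)\cdot(\xi_j-\nabla u)\,dx+\frac{\e_j}2\int_B|\xi_j|^2dx\le o(1)(1+d_j).
\end{equation}
Together with \eqref{mono}, this gives
\[
d_j\le\delta\int_B|\nabla u|^pdx+C_\delta\,o(1)(1+d_j)\qquad\text{for every }\delta>0.
\]
For large $j$ we can absorb $d_j$ on the left. Letting $j\to\infty$ and then $\delta\to0$ we get $d_j\to0$, and in particular $a(\xi_j)\to a(\nabla u)$ in $L^{p'}(B)$. The first integral in \eqref{energy} is nonnegative, so \eqref{energy} also gives $\e_j\xi_j\to0$ in $L^2(B)$. Therefore $V_j=a(\xi_j)+\e_j\xi_j\to a(\nabla u)$ in $L^1(B)$.
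\end{proof}

\section{A uniform bound}\label{s4}

The next estimate holds for any field satisfying \eqref{cone}. The familiar device of raising the cut-off function to a high power produces the $L^1$ norm on the annulus directly.

\begin{proposition}\label{bound}
If $V\in H^1_{loc}(B_{2R};\R^n)$ satisfies \eqref{cone}, then
\begin{multline}\label{apriori}
\norm{\nabla V}_{L^2(B_R)}+R^{-1}\norm{V}_{L^2(B_R)}\\
\le C(n,K)\Bigl[R^{-\frac n2-1}\norm{V}_{L^1(B_{2R}\setminus B_R)}+\norm{\dv V}_{L^2(B_{2R})}\Bigr].
\end{multline}
\end{proposition}

\begin{proof}
By scaling we may take $R=1$. Write $E=B_2\setminus B_1$ and $\norm{\cdot}_s=\norm{\cdot}_{L^s(B_2)}$. Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and set $W=\eta^{n+1}V\in H^1_0(B_2;\R^n)$. Then
\[
\int_{B_2}\tr\bigl[(\nabla W)^2\bigr]dx=\int_{B_2}(\dv W)^2dx,
\]
as one sees by integrating by parts twice for smooth compactly supported fields, and then by density. We have $\nabla W=X+Y$, where
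\[
X=\eta^{n+1}\nabla V,\qquad Y=(n+1)\,\eta^n\,V\otimes\nabla\eta .
\]
By \eqref{cone}, $\tr[(\nabla W)^2]\ge K^{-1}|X|^2-2|X||Y|-|Y|^2$. Also, $|\dv W|\le|\dv V|+|Y|$. Young's inequality then gives
\begin{equation}\label{cacc}
\norm{\nabla W}_2\le C\bigl(\norm{\dv V}_2+\norm{Y}_2\bigr).
\end{equation}
Now $Y$ vanishes outside $E$, and $|Y|\le C|W|^{\frac n{n+1}}|V|^{\frac1{n+1}}$. We apply H\"older's inequality and the embedding $H^1_0(B_2)\hookrightarrow L^{\frac{2n}{n-1}}(B_2)$, valid for every $n\ge2$, to obtain
\[
\norm{Y}_2\le C\norm{W}_{\frac{2n}{n-1}}^{\frac n{n+1}}\norm{V}_{L^1(E)}^{\frac1{n+1}}\le C\norm{\nabla W}_2^{\frac n{n+1}}\norm{V}_{L^1(E)}^{\frac1{n+1}} .
\]
Inserting this in \eqref{cacc} and using Young's inequality again,
\[
\norm{\nabla W}_2\le C\bigl(\norm{\dv V}_2+\norm{V}_{L^1(E)}\bigr).
\]
Since $\norm{W}_2\le C\norm{\nabla W}_2$ and $W=V$ on $B_1$, this proves \eqref{apriori}.
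\end{proof}

\section{Proofs of the main results}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V_j$ be the fields of Proposition \ref{approx} on $B=B_{2R}$, and apply \eqref{apriori} to each of them. The right-hand side converges to
\[
C(n,K)\Bigl[R^{-\frac n2-1}\norm{a(\nabla u)}_{L^1(B_{2R}\setminus B_R)}+\norm{f}_{L^2(B_{2R})}\Bigr].
\]
So $(V_j)$ is bounded in $H^1(B_R)$, and it converges weakly in this space to its $L^1$ limit $a(\nabla u)$. As the ball is arbitrary, $a(\nabla u)\in H^1_{loc}(\Omega)$. Weak lower semicontinuity of the norms gives \eqref{est1} and \eqref{est2}, while \eqref{est3} follows from \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The field $V=a(\nabla u)$ lies in $H^1_{loc}$ and vanishes on $Z$. Hence $\nabla V=0$, and so $f=-\dv V=0$, a.e. in $Z$.

The map $a$ is injective by strict monotonicity, and it is onto since a minimum point of $\frac1pH^p(\xi)-z\cdot\xi$ solves $a(\xi)=z$. Its inverse $b$ is positively homogeneous of degree $\frac1{p-1}$ and, by Lemma \ref{structure}, of class $C^1$ away from the origin. Thus $|(\nabla b)(a(\xi))|\le C|\xi|^{2-p}$ for $\xi\ne0$, and $b$ is locally Lipschitz on $\R^n$ when $p\le2$. If $u\in C^1(\Omega)$, then $V$ is continuous, and the remaining assertions follow from the chain rule applied to $\nabla u=b(V)$.
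\end{proof}

\end{document}
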